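\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf An elementary proof of a bound on the order\\[2mm] of indeterminate moment sequences}
\\[6mm]
{\small\textbf{Abstract:}
R.~Pruckner, R.~Romanov and H.~Woracek estimated the order of an indeterminate Hamburger moment sequence from above, using the lengths and angles of its canonical system. We prove their theorem, in a slightly stronger form, by multiplying out the transfer matrices over dyadic blocks of indices. The tools are the triangle inequality for $|\sin|$ and the bound $e_n(\vec y)\leq(\sum y_j)^n/n!$ for elementary symmetric functions. The same expansion yields the order in their examples of strict inequality in Liv\v{s}ic's estimate.}
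\end{flushleft}

\section{Introduction}

Consider a real sequence $(s_n)_{n=0}^\infty$ whose Hamburger moment problem has more than one solution. The solutions are described by four entire functions, which form the Nevanlinna matrix. These functions share one order $\rho\in[0,1]$, cf.\ \cite{BP}, known as the order of the moment sequence. M.S.~Liv\v{s}ic \cite{Li} proved that
\begin{equation}\label{Livsic}
\rho\geq\limsup_{n\to\infty}\frac{2n\ln n}{\ln s_{2n}}.
\end{equation}
The main theorem of Pruckner, Romanov and Woracek, \cite[Theorem~2.7]{PRoW}, is an upper bound for $\rho$ in terms of the associated canonical system. For a large class of regular data it meets a lower bound of C.~Berg and R.~Szwarc \cite{BS1}, and so determines $\rho$, cf.\ \cite[\S2.4]{PRoW}.

The proof in \cite{PRoW} rests on a theorem of Romanov, \cite[Theorem~1]{Ro}, in which the system is conjugated on each interval by its own rotation and dilation. To apply it one has to design an approximating Hamiltonian and a sequence of weights, both depending on $|z|$, and to verify four competing conditions. This method was refined in \cite{PW,PReW}. The results of \cite{PReW} also control the type, but they require a pointwise majorant for the differences of angles, where \cite{PRoW} needs only averages. A different route to growth estimates, through the Weyl coefficient, is developed in \cite{LRW}.

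In this paper we prove the theorem directly, with no approximation, conjugation or weights. The monodromy matrix is a product of linear factors. We multiply out the factors belonging to a block of consecutive indices and read off three bounds for their product. Then we use the smallest of the three on each dyadic block. The price is a logarithmic factor, which does not affect the order.

Several ingredients have predecessors. For symmetric moment problems the expansion of the product is used by Berg and Szwarc in \cite[\S5]{BS2}. Our three bounds correspond to the three ranges of weights in \cite[\S2.2]{PRoW}, where the differences of angles are also summed dyadically. The second bound quantifies the fact that a rank one Hamiltonian of bounded variation has order at most $\frac12$, cf.\ \cite{Ro}, and the third is a variant of the tail estimate in \cite[Theorem~2.2]{PReW}. What we add is that these bounds come from the expansion in a few lines for arbitrary angles, and that applying them block by block is enough.

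The paper is arranged as follows. We finish this introduction by fixing notation. Section~2 contains the theorem and its proof, which uses no outside result. In Section~3 the same expansion is applied to the examples of \cite[\S3]{PRoW}, for which \eqref{Livsic} is strict.

\subsection*{Hamburger Hamiltonians and their monodromy matrices}

Set $J:=\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$ and $\xi_\phi:=(\cos\phi,\sin\phi)^T$. Matrices carry the spectral norm. We write $X\lesssim Y$ if $X\leq CY$ with a constant that may depend on the Hamiltonian and on fixed exponents, but not on $z$ or on running indices.

\begin{definition}
Take a summable sequence $\vec l=(l_j)_{j=1}^\infty$ of positive numbers, and real numbers $\phi_j$ such that
\[
\sigma_j:=|\sin(\phi_{j+1}-\phi_j)|\neq0,\qquad j\in\bb N.
\]
Put $x_n:=\sum_{j=1}^nl_j$ for $0\leq n\leq\infty$. The \emph{limit circle Hamburger Hamiltonian} with \emph{lengths} $l_j$ and \emph{angles} $\phi_j$ is the function $H$ on $[0,x_\infty)$ which equals $\xi_{\phi_j}\xi_{\phi_j}^T$ on $[x_{j-1},x_j)$.
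\end{definition}

\noindent
The \emph{monodromy matrix} $W(z)$ is the value at $x_\infty$ of the solution of $JY'=zHY$, $Y(0)=I$. As $J\xi_\phi\xi_\phi^T$ has square zero,
\begin{equation}\label{product}
W(z)=\lim_{n\to\infty}M_n(z)\cdots M_1(z),\qquad M_j(z):=I-zl_jJ\xi_{\phi_j}\xi_{\phi_j}^T.
\end{equation}
We denote by $\rho(H)$ the order of $W$. Since $\|M_j(z)\|\leq1+|z|l_j$, we have $\|W(z)\|\leq e^{|z|x_\infty}$ and hence $\rho(H)\leq1$.

The link with moment problems is the following result of I.S.~Kac \cite{Ka}; in proofs we use it only for Corollary~\ref{gap}. Indeterminate moment sequences with $s_0=1$ correspond bijectively to limit circle Hamburger Hamiltonians with $l_1=1$ and $\phi_1=\frac\pi2$. The order of the sequence is $\rho(H)$, and its $n$-th orthonormal polynomial $P_n$ has the leading coefficient
\begin{equation}\label{leading}
b_{n,n}=\prod_{j=1}^n\sigma_j\sqrt{l_jl_{j+1}}.
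\end{equation}
If $\phi_j=j\frac\pi2$ for all $j$, the odd moments vanish.

\section{Estimating the order from above}

\subsection{The bound for $\rho(H)$}

The bound involves three exponents from \cite{PRoW}. They measure the decay of the lengths, the average decay of the differences of angles, and the concentration of the angles near one direction.

\begin{definition}\label{exponents}
For a limit circle Hamburger Hamiltonian put
\begin{align*}
\Delta_l^+&:=\max\Big\{1,\ \sup\big\{\tau\geq0:l_m={\rm O}(m^{-\tau})\big\}\Big\},\\
\Delta_\phi&:=\sup\Big\{\tau\geq0:\frac1m\sum_{j=m}^{2m-1}\sigma_j={\rm O}(m^{-\tau})\Big\},\\
\Lambda&:=\sup_{\psi\in[0,\pi)}\sup\Big\{\tau\geq0:\sum_{j=m}^\infty l_j|\sin(\phi_j-\psi)|={\rm O}\big(m^{1-\Delta_l^+-\tau}\big)\Big\}.
\end{align*}
Suprema are taken in $[0,\infty]$, so that $\sup\emptyset=0$. If $\Delta_l^+=\infty$, the number $\Lambda$ plays no role and we set $\Lambda:=0$.
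\end{definition}

\begin{theorem}\label{main}
Let $H$ be a limit circle Hamburger Hamiltonian for which $(\Delta_l^+,\Delta_\phi,\Lambda)\neq(1,1,0)$. Then
\[
\rho(H)\leq
\begin{cases}
\dfrac1{\Delta_l^++\Delta_\phi}&\text{if }\ \Delta_l^++\Delta_\phi\geq2,\\[4mm]
\dfrac{1-\Delta_\phi+\frac12\Lambda}{\Delta_l^+-\Delta_\phi+\Lambda}&\text{if }\ \Delta_l^++\Delta_\phi<2.
\end{cases}
\]
Here $\frac1\infty:=0$, and the second quotient is read as $\frac12$ if $\Lambda=\infty$.
\end{theorem}

\noindent
We give the proof in \S2.2, after comparing the statement with the literature.

\begin{remark}
The first line is \cite[Theorem~2.7\,(i)]{PRoW}. Part (ii) of that theorem bounds $\rho(H)$ by the maximum of the two quotients, and therefore follows from the second line. Under pointwise hypotheses the second quotient occurs without the maximum in \cite[Corollary~2.5]{PReW}. The distinction of cases cannot be avoided: for power-like data with monotone angles and $\Delta_l^++\Delta_\phi<2$, the order can exceed $(\Delta_l^++\Delta_\phi)^{-1}$, cf.\ \cite[Theorem~1.2]{Re}.
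\end{remark}

\subsection{Proof of Theorem~\ref{main}}

\begin{definition}
A \emph{block} is a nonempty set $B$ of consecutive positive integers, finite or infinite; we write blocks as intervals. Let $W_B(z)$ be the part of the product \eqref{product} formed by the factors with $j\in B$, and put
\[
L(B):=\sum_{j\in B}l_j,\qquad V(B):=\sum_{j\in B}\sigma_j,\qquad S(B):=\inf_{\psi\in\bb R}\sum_{j\in B}l_j|\sin(\phi_j-\psi)|.
\]
\end{definition}

\noindent
For nonnegative numbers $y_j$ let $e_n(\vec y):=\sum_{j_1<\dots<j_n}y_{j_1}\cdots y_{j_n}$ and $e_0(\vec y):=1$. We use the inequalities
\begin{equation}\label{tools}
|\sin(u+v)|\leq|\sin u|+|\sin v|,\qquad e_n(\vec y)\leq\frac1{n!}\Big(\sum_jy_j\Big)^n.
\end{equation}
The first follows from the addition formula, the second from expanding the power.

\begin{lemma}\label{block}
Let $B$ be a block and $R:=|z|$, and write $L,V,S$ for $L(B),V(B),S(B)$. Then
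\begin{enumerate}[$(i)$]
\item $\|W_B(z)\|\leq(1+RL)^{\#B}$ if $B$ is finite,
\item $\|W_B(z)\|\leq(1+RL)\exp\big(2\sqrt{RLV}\,\big)$ if $B$ is finite,
\item $\|W_B(z)\|\leq(1+RL)\exp\big(2R\sqrt{LS}\,\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each factor has norm at most $1+RL$, which gives $(i)$. For the other two items multiply out the product; the resulting series converges absolutely because $L<\infty$. Since $\xi_\phi^TJ\xi_\psi=\sin(\phi-\psi)$ and $\|J\xi_\phi\xi_\psi^T\|=1$, we obtain $\|W_B(z)\|\leq\sum_{n\geq0}c_nR^n$, where $c_0:=1$ and
\begin{equation}\label{cn}
c_n:=\sum_{\substack{j_1<\dots<j_n\\ \text{in }B}}l_{j_1}\cdots l_{j_n}\prod_{k=1}^{n-1}|\sin(\phi_{j_{k+1}}-\phi_{j_k})|.
\end{equation}

\noindent\textit{Item $(ii)$:}
By \eqref{tools}, the $n$ sine factors in a term of $c_{n+1}$ have sum at most $V$, and hence product at most $V^n/n!$. Thus
\[
c_{n+1}\leq\frac{V^n}{n!}\cdot\frac{L^{n+1}}{(n+1)!}\leq L\,\frac{(LV)^n}{(n!)^2}.
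\]
Now sum over $n$, using $\sum_n x^{2n}/(n!)^2\leq\big(\sum_nx^n/n!\big)^2=e^{2x}$ for $x\geq0$.

\medskip\noindent\textit{Item $(iii)$:}
Fix $\psi$ and put $t_j:=|\sin(\phi_j-\psi)|$. In a term of $c_{2n}$ estimate $|\sin(\phi_{j_{2k}}-\phi_{j_{2k-1}})|$ by $t_{j_{2k-1}}+t_{j_{2k}}$ for $k=1,\dots,n$, estimate the other sine factors by $1$, and multiply out. This produces terms $\prod_{j\in E}l_jt_j\prod_{j\in F}l_j$ with disjoint $n$-element sets $E,F\subseteq B$. No pair $(E,F)$ arises twice, since $E\cup F$ determines the indices and $E$ determines the chosen summands. Hence
\begin{equation}\label{pairs}
c_{2n}\leq e_n\big((l_jt_j)_{j\in B}\big)\,e_n\big((l_j)_{j\in B}\big),\qquad c_{2n+1}\leq Lc_{2n},
\end{equation}
where the second inequality comes from summing over the last index in \eqref{cn}. Applying \eqref{tools} and taking the infimum over $\psi$ gives $c_{2n}\leq(LS)^n/(n!)^2$. Sum over $n$ as before.
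\end{proof}

\noindent
Next we apply the lemma to dyadic blocks. The parametrisation by $\delta$ and $\gamma$ follows \cite[Corollary~2.5]{PReW}.

\begin{proposition}\label{dyadic}
Let $\delta,\gamma>0$, and assume that for $m\in\bb N$
\begin{equation}\label{hyp}
L([m,2m))\,V([m,2m))\lesssim m^{2-\delta},\qquad L([m,\infty))\,S([m,\infty))\lesssim m^{-2\gamma}.
\end{equation}
Put
\[
d:=\frac1\delta\ \text{ if }\delta\geq2,\qquad d:=\frac{2-\delta+\gamma}{2-\delta+2\gamma}\ \text{ if }\delta<2.
\]
Then $\ln\|W(z)\|\lesssim R^d\ln^2R$ for $R=|z|\geq2$. In particular, $\rho(H)\leq d$.
\end{proposition}

\begin{proof}
Let $K:=\lceil\gamma^{-1}\log_2R\rceil$. Split $\bb N$ into the $K$ blocks $[m,2m)$ with $m=1,2,4,\dots,2^{K-1}$, and the tail $[2^K,\infty)$. Every block satisfies $\ln(1+RL)\lesssim\ln R$. For the tail, Lemma~\ref{block}\,$(iii)$ gives
\[
\ln\|W_{[2^K,\infty)}(z)\|\lesssim\ln R+R\,2^{-K\gamma}\lesssim\ln R.
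\]
For the other blocks we use all three items. As $L$ and $S$ increase with the block,
\[
\ln\|W_{[m,2m)}(z)\|\lesssim\Big(1+\min\big\{m,\ R^{\frac12}m^{1-\frac\delta2},\ Rm^{-\gamma}\big\}\Big)\ln R.
\]
The minimum is at most $R^d$. Indeed, if $\delta\geq2$, its first entry increases with $m$, its second entry does not increase, and both equal $R^d$ at $m=R^{1/\delta}$. If $\delta<2$, the second entry increases, the third decreases, and both equal $R^d$ at $m=R^{1/(2-\delta+2\gamma)}$. Since the norm is submultiplicative and $K\lesssim\ln R$, the assertion follows.
\end{proof}

\noindent
It remains to insert the definitions of the exponents.

\begin{proof}[Deduction of Theorem~\ref{main} from Proposition~\ref{dyadic}]
Choose
\[
a\in\{1\}\cup(1,\Delta_l^+),\qquad b\in\{0\}\cup(0,\Delta_\phi),\qquad\lambda\in\{0\}\cup(0,\Lambda).
\]
Then
\[
L([m,\infty))\lesssim m^{1-a},\qquad V([m,2m))\lesssim m^{1-b},\qquad S([m,\infty))\lesssim m^{1-a-\lambda}.
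\]
For $a=1$, $b=0$, $\lambda=0$ these estimates hold because $L\leq x_\infty$, $\sigma_j\leq1$, $S\leq L$, respectively. Otherwise they hold by Definition~\ref{exponents}. So \eqref{hyp} is satisfied with $\delta=a+b$ and $\gamma=a-1+\frac12\lambda$.

\medskip\noindent--- \textit{Case $(\Delta_l^+,\Lambda)\neq(1,0)$:}
Let $(a,b,\lambda)$ tend to $(\Delta_l^+,\Delta_\phi,\Lambda)$. Eventually $\gamma$ is bounded away from $0$, and the proposition gives $\rho(H)\leq d$ with
\[
d=\frac1{a+b}\ \text{ if }a+b\geq2,\qquad d=\frac{1-b+\frac12\lambda}{a-b+\lambda}\ \text{ if }a+b<2.
\]
This number tends to the asserted bound. On the border $\Delta_l^++\Delta_\phi=2$, note that $\delta\to2$ and hence $d\to\frac12$.

\medskip\noindent--- \textit{Case $(\Delta_l^+,\Lambda)=(1,0)$:}
By assumption $\Delta_\phi\neq1$. If $\Delta_\phi<1$, the assertion is the trivial bound $\rho(H)\leq1$. If $\Delta_\phi>1$, take $b\in(1,\Delta_\phi)$. Summing a geometric series gives $V([m,\infty))\lesssim m^{1-b}$. Choosing for $\psi$ the first angle of a block shows that $S\leq LV$. Hence \eqref{hyp} holds with $\delta=1+b>2$ and $\gamma=\frac12(b-1)>0$, and we obtain $\rho(H)\leq\frac1{1+b}$. Let $b$ tend to $\Delta_\phi$.
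\end{proof}

\begin{remark}
The decay of the lengths entered only through the sums $L([m,\infty))$. Theorem~\ref{main} therefore remains true, with the same proof, when $\Delta_l^+$ is replaced throughout (also in the definition of $\Lambda$) by
\[
\sup\Big\{\tau\geq1:\sum_{j=m}^\infty l_j={\rm O}(m^{1-\tau})\Big\}.
\]
The possibility of measuring the lengths by averages is raised at the end of \cite[\S2.1]{PRoW}.
\end{remark}

\section{Diagonal Hamiltonians and the gap in Liv\v{s}ic's estimate}

We turn to the examples of \cite[Theorem~3.1]{PRoW}. Their order is computed there from the covering theorem \cite[Theorem~2]{Ro} and from \cite[Theorem~1.2]{BS2}. It can also be read off from \eqref{cn}.

\begin{theorem}\label{diagonal}
Fix real numbers $1\leq\alpha<\beta$ and an integer $q\geq2$. Let $H_q$ have the angles $\phi_j:=j\frac\pi2$ and the lengths $l_1:=1$ and, for $j\geq2$,
\[
l_j:=\begin{cases}(j\ln^2j)^{-\alpha}&\text{if }q\nmid j,\\ (j\ln^2j)^{-\beta}&\text{if }q\mid j.\end{cases}
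\]
Then
\begin{equation}\label{kappa}
\lim_{n\to\infty}\frac{-\ln(l_1\cdots l_n)}{n\ln n}=\frac{(q-1)\alpha+\beta}q.
\end{equation}
Moreover, $\rho(H_2)=\frac2{\alpha+\beta}$, and $\rho(H_q)=\frac1\alpha$ for $q\geq3$.
\end{theorem}

\begin{proof}
The sum of $\ln(j\ln^2j)$ over $2\leq j\leq n$ is asymptotic to $n\ln n$, and the multiples of $q$ contribute asymptotically $\frac1qn\ln n$. This gives \eqref{kappa}.

Let $c_n$ be as in \eqref{cn} with $B=\bb N$. It is the sum of $l_{j_1}\cdots l_{j_n}$ over all $j_1<\dots<j_n$ of alternating parity. As in \cite[\S5]{BS2}, no cancellation occurs in the expansion of \eqref{product}. Namely, $J\xi_{\phi_j}\xi_{\phi_j}^T$ equals $\big(\begin{smallmatrix}0&-1\\0&0\end{smallmatrix}\big)$ for odd $j$ and $\big(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\big)$ for even $j$. Each of the two alternating products of $n$ such matrices has a single nonzero entry $\pm1$, and these entries lie in different columns. So, for $n\geq1$, the number $c_n$ is the sum of the moduli of the entries of the $n$-th Taylor coefficient of $W$. The classical expression of the order by Taylor coefficients, \cite[Theorem~2.2.2]{Bo}, yields
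\[
\rho(H_q)=\limsup_{n\to\infty}\frac{n\ln n}{-\ln c_n}.
\]

\noindent\textit{Upper bounds:}
If $\theta\geq1$ and $C:=\sum_jy_j^{1/\theta}<\infty$, then \eqref{tools} shows that
\[
e_n(\vec y)\leq e_n\big((y_j^{1/\theta})_j\big)^\theta\leq(C^n/n!)^\theta.
\]
This applies to $\vec l$ with $\theta=\alpha$. As $c_n\leq e_n(\vec l\,)$, we get $\rho(H_q)\leq\frac1\alpha$. For $q=2$ use \eqref{pairs} with $\psi=\frac\pi2$. Then $t_j=0$ for odd $j$, so $\theta=\beta$ is admissible for $(l_jt_j)_j$. Thus $c_{2n}+c_{2n+1}\lesssim C_1^n/(n!)^{\alpha+\beta}$ with some constant $C_1$, and $\rho(H_2)\leq\frac2{\alpha+\beta}$.

\medskip\noindent\textit{Lower bounds:}
One term of $c_n$ suffices. For $q=2$ use $c_n\geq l_1\cdots l_n$ and \eqref{kappa}. For $q\geq3$ delete from $\bb N$ all pairs $\{iq,iq+1\}$ with $i\geq1$, and list the remaining numbers as $1=j_1<j_2<\dots$. None of them is a multiple of $q$, and consecutive ones differ by $1$ or $3$. Hence their parities alternate and $j_n\leq3n$. It follows that
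\[
c_n\geq l_{j_1}\cdots l_{j_n}\geq\big(3n\ln^2(3n)\big)^{-\alpha n},
\]
and so $\rho(H_q)\geq\frac1\alpha$.
\end{proof}

\noindent
The passage to moment sequences is the same as in \cite[Corollary~3.6]{PRoW}.

\begin{corollary}\label{gap}
Let $0<r<\rho\leq1$. Some indeterminate moment sequence with vanishing odd moments has order $\rho$ and satisfies
\[
\limsup_{n\to\infty}\frac{2n\ln n}{\ln s_{2n}}\leq\lim_{n\to\infty}\frac{n\ln n}{-\ln b_{n,n}}=r.
\]
\end{corollary}

\begin{proof}
Take the moment sequence of $H_3$ with $\alpha:=\frac1\rho$ and $\beta:=\frac3r-2\alpha>\alpha$. Its order is $\rho$ by Theorem~\ref{diagonal}, and the limit equals $r$ by \eqref{leading} and \eqref{kappa}. If $\mu$ solves the moment problem, then $1=b_{n,n}\int x^nP_n\,d\mu\leq b_{n,n}\sqrt{s_{2n}}$ by the Cauchy--Schwarz inequality. This gives the remaining estimate.
\end{proof}

\end{document}
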